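\documentclass[12pt,leqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mo}[1]{\langle #1\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Proof}{\noindent{\bf Proof:}\quad}
\def\QED{\qed\medskip\par}
\numberwithin{equation}{section}

\begin{document}

\title{Non-Desarguesian Tame Projective Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a projective plane which is tame in the sense of Assmus and Key need not be Desarguesian. For every prime power $r\geq 11$ and every $n\geq 2$ we determine which Andr\'e planes of dimension $n$ over $\Ff_r$ are tame, and we prove that all L\"uneburg planes of order greater than $64$ are tame.
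\end{abstract}

\maketitle

\section{Introduction}

Let $\Pi$ be a projective plane of order $q$ and let $p$ be a prime dividing $q$. We write $\chi_S$ for the characteristic function of a set $S$. The {\it code} $C(\Pi)$ is the $\Ff_p$-span of the functions $\chi_\ell$, where $\ell$ runs over the lines of $\Pi$. The {\it hull} of $\Pi$ is
$$\Hull(\Pi)=C(\Pi)\cap C(\Pi)^{\perp}.$$
The {\it weight} $\wt(w)$ of a function $w$ is the number of points at which it is nonzero. For distinct lines $\ell$ and $\ell'$, the word $\chi_\ell-\chi_{\ell'}$ lies in the hull and has weight $2q$. Following Assmus and Key \cite{ak90,ak92}, we call $\Pi$ {\it tame} if the scalar multiples of these differences are the only words of weight at most $2q$ in the hull. The subject of this paper is the question of whether a tame plane must be Desarguesian.

Tameness was introduced in 1990, as part of a program for classifying finite planes by their codes. It is the hypothesis of a rigidity theorem of Assmus and Key, in which an isomorphism of affine planes is deduced from an equivalence of codes. They proved that the Desarguesian planes are tame (see \cite[Chapter 6]{ak92}). If there were no others, then one would have a characterization of the Desarguesian planes by the minimum weight words of a code.

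The work on non-Desarguesian planes has pointed toward such a characterization. Ghinelli, de Resmini and Key \cite{grk} found, largely by computer, that no non-Desarguesian plane of order at most $16$ is tame. Key, McDonough and Mavron \cite{kmm} proved that the Hall planes of even order are not tame, complementing an earlier result for their duals. Much more is known about words of small weight in the codes of the classical geometries (see for example \cite{ad}). To our knowledge, however, no non-Desarguesian plane has been shown to be tame.

We answer the question in the negative, in every characteristic. Our smallest example is the regular nearfield plane of order $121$. We obtain a non-Desarguesian tame plane of every prime power order $q\neq 256$ for which $\Ff_q$ has a proper subfield with at least $11$ elements. When $q$ is an odd square, the number of pairwise nonisomorphic examples grows exponentially with $\sqrt q$.

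Section 2 fixes the notation for translation planes and their hulls. Section 3 contains the statement of our main result (Theorem~\ref{main}), a necessary and sufficient condition for an Andr\'e plane to be tame. In Section 4 we describe certain words of a generalized Reed--Muller code whose weight is at most twice the minimum. This is used in Section 5 to reduce the tameness of any translation plane with a large enough kernel to a property of its spread. Section 6 provides a test for that property in terms of sums of monomials over subspaces. We apply the test to the Andr\'e planes in Section 7 and to the L\"uneburg planes in Section 8.

\section{Spreads and Hulls}

Throughout, $r=p^h\geq 3$, $n\geq 2$,
$$q=r^n,\qquad \theta=\frac{q-1}{r-1},$$
and $V$ is a vector space of dimension $2n$ over $\Ff_r$. An {\it $n$-subspace} is an $\Ff_r$-subspace of dimension $n$, and a {\it flat} is a coset of an $n$-subspace. Two cosets of the same subspace are {\it parallel}.

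A {\it spread} $\Ss$ is a set of $q+1$ $n$-subspaces, called {\it components}, any two of which meet in $0$. It defines a translation plane $\Pi(\Ss)$ of order $q$ \cite{andre,lun}. The points are the vectors of $V$ together with one point $\infty_U$ for each $U\in\Ss$. The lines are the sets $(U+v)\cup\{\infty_U\}$ and the set $\ell_\infty$ of all the points $\infty_U$.

Let $E(\Ss)$ be the $\Ff_p$-span of the functions $\chi_{U+v}-\chi_U$ on $V$, for $U\in\Ss$ and $v\in V$. This space is invariant under translations.

Any two lines, equal or not, have inner product $1$ in $\Ff_p$. So a word $\sum c_\ell\chi_\ell$ has inner product $\sum c_\ell$ with every line, and it lies in the hull if and only if $\sum c_\ell=0$. In particular, every element of $E(\Ss)$, extended by zero on $\ell_\infty$, lies in the hull.

\begin{Lemma}\label{hull}
Let $w\in\Hull(\Pi(\Ss))$, let $f$ be the restriction of $w$ to $V$, and put $g(U)=w(\infty_U)$.
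\begin{enumerate}
\item The sum of $f$ over any coset of $U\in\Ss$ is $-g(U)$.
\item $f$ is a linear combination of the $\chi_{U+v}$, with $U\in\Ss$ and $v\in V$.
\item The difference between $f$ and any translate of $f$ lies in $E(\Ss)$. If $g=0$, then $f$ itself lies in $E(\Ss)$.
\end{enumerate}
\end{Lemma}

\Proof Part (1) holds because $w$ is orthogonal to every line. The lines through any one point add up to the all-one word. Comparing a point on $\ell_\infty$ with a point off it, we see that $C(\Pi(\Ss))$ is spanned by the lines other than $\ell_\infty$. Writing $w$ in terms of these lines gives (2), and the coefficients of the cosets of $U$ add up to $g(U)$. Part (3) follows. \QED

\section{The Main Theorem}

Take $V=\Ff_q\times\Ff_q$, and let $N(m)=m^\theta$ be the norm from $\Ff_q$ to $\Ff_r$. For $a\in\Zz/n\Zz$ and $m\in\Ff_q$ put
$$W(a,m)=\{(x,mx^{r^a})\mid x\in\Ff_q\}.$$
Also put $X=\Ff_q\times 0=W(a,0)$ and $Y=0\times\Ff_q$. Every function $\lambda:\Ff_r^*\to\Zz/n\Zz$ determines an {\it Andr\'e spread} \cite{andre}
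$$\Ss_\lambda=\{X,Y\}\cup\{W(\lambda(N(m)),m)\mid m\in\Ff_q^*\}.$$
We write $\Lambda_a=\lambda^{-1}(a)$, and we measure the distance from $\lambda$ to the constant functions by
$$d(\lambda)=r-1-\max_a|\Lambda_a|.$$

The plane $\Pi(\Ss_\lambda)$ is Desarguesian if and only if $d(\lambda)=0$. Indeed, for a Desarguesian spread containing $X$ and $Y$, the linear maps whose graphs are components form an additive group. This fails when $\lambda$ takes two different values.

\begin{Theorem}\label{main}
Let $r\geq 11$ be a power of the prime $p$, let $n\geq 2$, and let $q=r^n$. Put
$$\tau=\begin{cases}2,&\text{if } q=p^2,\\ r/p,&\text{otherwise.}\end{cases}$$
Then the Andr\'e plane $\Pi(\Ss_\lambda)$ is tame if and only if $d(\lambda)=0$ or $d(\lambda)\geq\tau$.
\end{Theorem}

\begin{Remark}{\rm
(1). Let $r\geq 11$ be odd, and let $\lambda$ be $0$ on the squares and $1$ on the nonsquares. Then $d(\lambda)=(r-1)/2\geq\tau$, so the plane is tame and non-Desarguesian. For $n=2$ it is the regular nearfield plane of order $r^2$.

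(2). Our proof that the plane is not tame when $0<d(\lambda)<\tau$ works for all $r\geq 3$. The Hall planes are the case $n=2$, $d(\lambda)=1$, so none of them is tame. For even order this is the result of \cite{kmm} quoted above.

(3). Fix $n$ and let $r$ tend to infinity through odd prime powers. Since $\tau\leq r/3$, the law of large numbers shows that all but a vanishing proportion of the $n^{r-1}$ functions $\lambda$ give tame planes. Isomorphic translation planes come from spreads which are equivalent under ${\rm GL}(2hn,p)$ \cite{andre}, a group of order $\exp(O(\log^2r))$. Hence there are at least $n^{(1-o(1))r}$ nonisomorphic tame planes of order $r^n$.}
\end{Remark}

The proof has two parts. The first applies to every spread when $r\geq 11$. It shows that if the plane is not tame, then $E(\Ss)$ contains a difference of two parallel flats which are not lines of the plane. In the second part we decide when this happens for $\Ss_\lambda$.

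\section{Reed--Muller Words of Small Weight}

The {\it degree} of a function $V\to\Ff_r$ is the least degree of a polynomial representing it. If the flat $F$ has equations $z_1=c_1,\ldots,z_n=c_n$, then $\chi_F=\prod_i(1-(z_i-c_i)^{r-1})$. Thus $\chi_F$ has degree $n(r-1)$, and $\chi_F-\chi_{F'}$ has smaller degree when $F'$ is parallel to $F$.

We need the following facts about generalized Reed--Muller codes. The minimum weight words were determined by Delsarte, Goethals and MacWilliams \cite{dgm}, and the second weight in (1) is given by Rolland \cite{rolland}. Both results are also stated in \cite[Theorems 1.1 and 1.2]{leducq}.

\begin{Theorem}\label{rm}
Let $f:V\to\Ff_r$ be nonzero.
\begin{enumerate}
\item If $\deg f\leq n(r-1)$, then $\wt(f)\geq q$. If moreover $\wt(f)<2q(1-1/r)$, then $f$ is a multiple of $\chi_F$ for a flat $F$.
\item If $\deg f<n(r-1)$, then $\wt(f)\geq 2q$. If equality holds, then $f$ is a multiple of $\chi_F-\chi_{F'}$ for two parallel flats $F$ and $F'$.
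\end{enumerate}
\end{Theorem}

We also use the standard fact that a nonzero polynomial of degree $e$ has at most $eq/r$ zeros in $\Ff_r^n$.

Leducq \cite{leducq} described the functions of degree $n(r-1)$ and weight exactly $2q(1-1/r)$. We have to go up to weight $2q$.

\begin{Proposition}\label{two}
Let $r\geq 11$. Suppose that $f:V\to\Ff_r$ has degree at most $n(r-1)$ and weight at most $2q$, and that its sum over some flat is nonzero. Then $f=a\chi_F+b\chi_{F'}$ for some flats $F$ and $F'$, where either
\begin{enumerate}
\item $a$ and $b$ are constants, or
\item $F$ and $F'$ are distinct and parallel, and $a$ and $b$ are nonconstant affine functions on $F$ and $F'$ respectively.
\end{enumerate}
\end{Proposition}

\Proof Choose affine coordinates $(x,y)\in\Ff_r^n\times\Ff_r^n$ in which the given flat is $x=0$. For a polynomial $P(y)$ define
$$\mo{P}(x)=\sum_y f(x,y)P(y).$$
A monomial in $y$ of degree less than $n(r-1)$ has sum zero over $\Ff_r^n$. Therefore $\mo P$ is a polynomial in $x$ of degree at most $\deg P$. In particular $\mo 1$ is a nonzero constant, and we scale $f$ so that $\mo 1=1$. After the affine change of coordinates $y_j\mapsto y_j-\mo{y_j}(x)$, we may assume that $\mo{y_j}=0$ for all $j$.

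Let $\nu(x)\geq 1$ be the weight of $f(x,\cdot)$, and let $s_1$ be the number of $x$ with $\nu(x)=1$. For these $x$ we have $f(x,\cdot)=\chi_{\{0\}}$. Since $\wt(f)\leq 2q$,
\begin{equation}\label{excess}
\sum_{\nu(x)\geq 3}(\nu(x)-2)\leq s_1.
\end{equation}

\medskip
\noindent{\bf Case 1.} $\mo{y_iy_j}=0$ for all $i$ and $j$. Let $F$ be the flat $y=0$. We may assume that $f'=f-\chi_F$ is nonzero. Let $e$ be the least degree of a polynomial $P$ for which $\sum_yf'(x,y)P(y)$ is not the zero function of $x$. Then $e\geq 3$. Let $s$ be the number of $x$ with $f'(x,\cdot)\neq 0$. The function just mentioned has degree at most $e$, so $s\geq q(1-e/r)$.

If $f'(x,\cdot)\neq 0$, then its weight is at least $e+1$. Otherwise a product of at most $e-1$ affine functions would vanish at all but one point of its support, contrary to the choice of $e$. So $\nu(x)\geq e$ for these $x$, and $2q\geq q+(e-1)s$. The two bounds on $s$ give $(e-1)(r-e)\leq r$, which is false for $3\leq e\leq r-2$. Hence $e\geq r-1$ and $s\leq q/(r-2)$. Now
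$$\wt(f')\leq\wt(f)-(q-s)+s\leq q+\frac{2q}{r-2}<2q\Big(1-\frac1r\Big).$$
By Theorem~\ref{rm}(1), $f'$ is a multiple of some $\chi_{F'}$, and conclusion (1) holds.

\medskip
\noindent{\bf Case 2.} Some $\mo{y_iy_j}$ is nonzero. This polynomial vanishes wherever $\nu(x)=1$, so $s_1\leq 2q/r$. By (\ref{excess}), at most $2q/r$ points $x$ have $\nu(x)\geq 3$.

If $\nu(x)=2$, then $f(x,\cdot)$ takes nonzero values $a$ and $b$, with $a+b=1$, at points of the form $b\delta$ and $-a\delta$ respectively. For $P$ homogeneous of degree $k\geq 1$ we then have $\mo P(x)=c_kP(\delta)$, where $c_k=ab^k+b(-a)^k$. Explicitly,
$$c_2=ab,\quad c_3=ab(b-a),\quad c_4=ab(1-3ab),\quad c_5=ab(b-a)(1-2ab).$$
As $4q/r<q$, there is an $x$ with $\nu(x)=2$ and $\mo{y_iy_j}(x)\neq 0$. At this point $\mo{y_i^2}\neq 0$. We may take $i=1$. Put $\kappa_k=\mo{y_1^k}$, so that $\kappa_2\neq 0$. The formulas for $c_k$ show that
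\begin{equation}\label{ident}
\kappa_2\kappa_4=\kappa_3^2+\kappa_2^3,\qquad
\kappa_2\kappa_5=\kappa_3\kappa_4+\kappa_2^2\kappa_3,\qquad
\mo{y_1y_j}^2=\kappa_2\mo{y_j^2}
\end{equation}
for all $j$, at every $x$ with $\nu(x)\leq 2$. These equations have degree at most $7$ and hold at $q(1-2/r)>7q/r$ or more points. So they are polynomial identities. In arguments about divisibility we homogenize, regarding $\mo P$ as a form of degree $\deg P$ in $n+1$ variables.

We claim that $\kappa_2$ divides $\kappa_3$. If not, some irreducible form has multiplicities $e_k$ in the $\kappa_k$ with $e_3<e_2\leq 2$. The first identity gives $e_2+e_4=2e_3$, so $(e_2,e_3,e_4)=(2,1,0)$. Its multiplicity is then at least $2$ on the left of the second identity and exactly $1$ on the right. This contradiction proves the claim.

Write $\kappa_3=\mu\kappa_2$, where $\mu$ is an affine function of $x$, and put
$$Q(x,u)=u^2-\mu(x)u-\kappa_2(x).$$
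From $\kappa_0=1$, $\kappa_1=0$ and (\ref{ident}) we get $\kappa_{k+2}=\mu\kappa_{k+1}+\kappa_2\kappa_k$ for $0\leq k\leq 3$. That is, $\sum_yf(x,y)Q(x,y_1)y_1^k=0$ for these $k$. Since Vandermonde matrices are nonsingular,
\begin{equation}\label{roots}
\nu(x)\leq 4\ \text{ and }\ Q(x,u)\neq 0\quad\Longrightarrow\quad\sum_{y:\,y_1=u}f(x,y)=0.
\end{equation}

Call $x$ {\it good} if $\nu(x)=2$ and $\kappa_2(x)\neq 0$. There are at least $q(1-4/r)$ good points. For good $x$, the two points in the support of $f(x,\cdot)$ have different first coordinates, and by (\ref{roots}) these are the roots of $Q(x,\cdot)$. So $Q$ has at least $2q(1-4/r)$ zeros. By the classification of quadrics, a quadratic form in $n+2$ variables which is irreducible over $\Ff_r$ has at most
$$\frac{r^{n+1}-1}{r-1}+r^{n-1}<q\Big(\frac r{r-1}+\frac1r\Big)<2q\Big(1-\frac4r\Big)$$
projective zeros. Therefore $Q=(u-L)(u-L')$ for distinct affine functions $L$ and $L'$ of $x$. Both are nonzero, since $LL'=-\kappa_2$.

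By the third identity in (\ref{ident}), each of $L$ and $L'$ divides $\mo{y_1y_j}$. So we may define affine maps $\phi,\phi':\Ff_r^n\to\Ff_r^n$ by
$$\phi_j=-\mo{y_1y_j}/L',\qquad \phi'_j=-\mo{y_1y_j}/L.$$
Let $F$ and $F'$ be their graphs. At a good $x$, label the two points so that $L=b\delta_1$ and $L'=-a\delta_1$. Then $\phi(x)=b\delta$, $\phi'(x)=-a\delta$, and
\begin{equation}\label{ab}
a=\frac{-L'}{L-L'},\qquad b=\frac{L}{L-L'}.
\end{equation}

Suppose that $L-L'$ is nonconstant and that $L$ and $L'$ are not proportional. Then $L(x)=L'(x)\neq 0$ for at least $(q/r)(1-1/r)$ points $x$. If such a point had $\nu(x)\leq 4$, then (\ref{roots}) would give $\mo{y_1}(x)=L(x)\neq 0$. So $\nu(x)\geq 5$ at all these points. This contradicts (\ref{excess}), because $3(q/r)(1-1/r)>2q/r$. Two possibilities remain.
\begin{itemize}
\item[(i)] $L$ and $L'$ are proportional. Then (\ref{ab}) defines constants $a$ and $b$, and $\phi'$ is a nonzero multiple of $\phi$.
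\item[(ii)] $L-L'$ is constant and $L$ is not. Then (\ref{ab}) defines nonconstant affine functions $a$ and $b$. Also $LL'$ divides every $\mo{y_1y_j}$, so $\phi=Lc$ and $\phi'=L'c$ for a constant vector $c\neq 0$. Hence $F$ and $F'$ are distinct and parallel.
\end{itemize}
In both cases
$$f_0=a\chi_F+b\chi_{F'}=\chi_{F'}+a(\chi_F-\chi_{F'})$$
has degree at most $n(r-1)$, and $f_0(x,\cdot)=f(x,\cdot)$ for good $x$.

The same equality holds when $\nu(x)=1$. In (i), we have $\phi_j\phi_j'=-\mo{y_j^2}=0$ at $x$, so $\phi(x)=\phi'(x)=0$. In (ii), one of $L$ and $L'$ vanishes at $x$, say $L$, and then $\phi(x)=0$, $a(x)=1$ and $b(x)=0$.

Finally let $s_2$ be the number of $x$ with $\nu(x)=2$ and $\kappa_2(x)=0$. Then $s_1+s_2\leq 2q/r$, and (\ref{excess}) gives
$$\wt(f-f_0)\leq 4s_2+\sum_{\nu(x)\geq 3}(\nu(x)+2)\leq 4s_2+5s_1\leq\frac{10q}r<q.$$
By Theorem~\ref{rm}(1), $f=f_0$. \QED

\section{Closed Spreads}

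\begin{Definition}{\rm
Let $W$ be an $n$-subspace and let $v\in V\setminus W$. The pair $(W,v)$ is {\it admissible} for $\Ss$ if $\chi_{W+v}-\chi_W\in E(\Ss)$. The spread $\Ss$ is {\it closed} if $W\in\Ss$ for every admissible pair $(W,v)$.}
\end{Definition}

\begin{Theorem}\label{criterion}
If $\Pi(\Ss)$ is tame, then $\Ss$ is closed. The converse holds for $r\geq 11$.
\end{Theorem}

\Proof Suppose that $(W,v)$ is admissible and $W\notin\Ss$. Then $\chi_{W+v}-\chi_W$ is a word of weight $2q$ in the hull, and it vanishes on $\ell_\infty$. If it were a multiple of a difference of two lines, its support would contain a coset of a component. But such a coset meets $W\cup(W+v)$ in at most $2q/r<q$ points. So the plane is not tame.

Now let $r\geq 11$ and let $\Ss$ be closed. Let $w$ be a nonzero word of the hull with $\wt(w)\leq 2q$, and define $f$ and $g$ as in Lemma~\ref{hull}. Then $\deg f\leq n(r-1)$.

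If $g=0$, then $f\in E(\Ss)$, so $\deg f<n(r-1)$. By Theorem~\ref{rm}(2), $f$ is a multiple of a difference of two parallel flats. As $\Ss$ is closed, these are cosets of a component, and $w$ has the required form.

Suppose that $g\neq 0$. By Lemma~\ref{hull}(1), Proposition~\ref{two} applies to $f$. We first exclude its conclusion (2). In that case $\wt(f)=2q-2q/r$, so $g$ has at most $2q/r$ nonzero values. Let $F$ be a coset of $W$, and fix $z\in F$. Since $W$ has $\theta$ one-dimensional subspaces, at least $q+1-\theta$ components $U$ are complementary to $W$. For each of them, $z+U$ meets $F$ only in $z$ and meets $F'$ in a single point $z_U$. The points $z_U$ are distinct, and $g(U)=-a(z)-b(z_U)$. As $b$ takes each value $q/r$ times on $F'$, the function $g$ has at least $q+1-\theta-q/r>2q/r$ nonzero values. This is a contradiction.

So $f=a\chi_F+b\chi_{F'}$ with constant coefficients. We may assume that $a\neq 0$, and that $F\neq F'$ if $b\neq 0$. Then $a$ and $b$ are values of $f$, so they lie in $\Ff_p$. Let $F$ and $F'$ be cosets of $W$ and $W'$. If $b=0$, choose any $v\notin W$. If $b\neq 0$, then $W\neq W'$ because $\wt(f)<2q$, and we choose $v\in W'\setminus W$. In either case Lemma~\ref{hull}(3) gives $a(\chi_{F+v}-\chi_F)\in E(\Ss)$. Hence $W\in\Ss$. By symmetry $W'\in\Ss$ if $b\neq 0$.

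Thus $w$ agrees on $V$ with $a\chi_\ell+b\chi_{\ell'}$, for distinct lines $\ell$ and $\ell'$ other than $\ell_\infty$. The difference is supported on $\ell_\infty$ and has the same inner product with every line, so it is a multiple of $\chi_{\ell_\infty}$. Therefore
$$w=a\chi_\ell+b\chi_{\ell'}+c\chi_{\ell_\infty},\qquad a+b+c=0.$$
If $abc\neq 0$, then $\wt(w)\geq 3(q-1)>2q$. So $w$ is a multiple of a difference of two lines. \QED

\section{Sums of Monomials over Subspaces}

To prove that a pair is not admissible, we construct a function which is orthogonal to $E(\Ss)$ but not to $\chi_{W+v}-\chi_W$. We build it from monomials, sorted according to the digits of their exponents. This technique was used for the classical geometries by Bardoe and Sin \cite{bsin} and by Chandler, Sin and Xiang \cite{csx}.

Let $V^*=\Hom_{\Ff_r}(V,\Ff_q)$. By a {\it form} we now mean a homogeneous element of the symmetric algebra of $V^*$ over $\Ff_q$. Forms can be evaluated at vectors and restricted to subspaces. For $v\in V$, let $\partial_v$ be the derivation with $\partial_v\xi=\xi(v)$ for $\xi\in V^*$. For an $n$-subspace $W$ put
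$$I_W(P)=\sum_{z\in W}P(z).$$

\begin{Lemma}\label{sum}
Let $b_1,\ldots,b_n$ be an $\Ff_q$-basis of $\Hom_{\Ff_r}(W,\Ff_q)$.
\begin{enumerate}
\item There is a constant $\gamma\neq 0$ such that, for every form $P$ of degree $n(r-1)$, the sum $I_W(P)$ is $\gamma$ times the coefficient of $(b_1\cdots b_n)^{r-1}$ in $P|_W$.
\item If $P$ is a form of degree $n(r-1)+1$, then
$$\sum_{z\in W+v}P(z)-\sum_{z\in W}P(z)=I_W(\partial_vP).$$
\end{enumerate}
\end{Lemma}

\Proof Let $w_1,\ldots,w_n$ be $\Ff_r$-coordinates on $W$. Among the monomials in the $w_i$ of degree at most $n(r-1)$, only $(w_1\cdots w_n)^{r-1}$ has nonzero sum over $W$. So in degree $n(r-1)$, the functional $I_W$ is nonzero and vanishes on the ideal $(w_1^r,\ldots,w_n^r)$. This ideal equals $(b_1^r,\ldots,b_n^r)$, which gives (1). For (2), observe that $P(z+v)-P(z)-\partial_vP(z)$ has degree less than $n(r-1)$ in $z$. \QED

Part (2) and the definition of $E(\Ss)$ give our test.

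\begin{Corollary}\label{test}
Let $P$ be a form of degree $n(r-1)+1$ such that $I_U(\partial_uP)=0$ for all $U\in\Ss$ and $u\in V$. Then $I_W(\partial_vP)=0$ for every admissible pair $(W,v)$.
\end{Corollary}

Now take $V=\Ff_q\times\Ff_q$. The functions $x_l=x^{r^l}$ and $y_l=y^{r^l}$, for $l\in\Zz/n\Zz$, are a basis of $V^*$. We call them the {\it variables}. For a monomial $M=\prod_lx_l^{\alpha_l}y_l^{\beta_l}$ and $a\in\Zz/n\Zz$, the {\it $a$-excesses} of $M$ are the $n$ integers
$$\alpha_{l+a}+\beta_l-(r-1),\qquad l\in\Zz/n\Zz.$$
We say that $M$ is {\it $a$-balanced} if they are all zero.

On $W(a,m)$ we have $y_l=m^{r^l}x_{l+a}$. So for $M$ of degree $n(r-1)$, Lemma~\ref{sum}(1) and the equation $\sum_xx^{q-1}=-1$ give
\begin{equation}\label{balanced}
I_{W(a,m)}(M)=\begin{cases}-m^{\beta_0+\beta_1r+\cdots+\beta_{n-1}r^{n-1}},&\text{if $M$ is $a$-balanced},\\ 0,&\text{otherwise}.\end{cases}
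\end{equation}
The only monomial of this degree with $I_Y(M)\neq 0$ is $\prod_ly_l^{r-1}$, which is $a$-balanced for every $a$. Differentiation does not increase any excess, so we obtain the following lemma.

\begin{Lemma}\label{negative}
Let $P$ be a monomial of degree $n(r-1)+1$ with a negative $a$-excess. Then $I_U(\partial_uP)=0$ for all $u\in V$, whenever $U$ is $X$, $Y$ or one of the $W(a,m)$.
\end{Lemma}

\section{The Proof of Theorem~\ref{main}}

In this section admissibility refers to $\Ss_\lambda$. We begin by restricting the subspaces that can occur.

\begin{Lemma}\label{shape}
Let $r\geq 11$ and let $(W,v)$ be admissible. Then $W=Y$, or $W=W(a,m)$ for some $m\in\Ff_q$ and some value $a$ of $\lambda$.
\end{Lemma}

\Proof We first prove the following statement.
\begin{itemize}
\item[$(*)$] If $M$ is a monomial of degree $n(r-1)$ with $I_W(M)\neq 0$, then for some value $a$ of $\lambda$, all $a$-excesses of $M$ lie in $\{-1,0,1\}$.
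\end{itemize}
Choose $\xi\in V^*$ vanishing on $W$ with $\xi(v)=1$. Then $I_W(\partial_v(\xi M))=I_W(M)\neq 0$, so $I_W(\partial_v(zM))\neq 0$ for some variable $z$. By Corollary~\ref{test} and Lemma~\ref{negative}, there is a value $a$ of $\lambda$ for which $zM$ has no negative $a$-excess. The $a$-excesses of $zM$ add up to $1$, so each is $0$ or $1$. This proves $(*)$.

Assume that $W\neq Y$, so that no $x_l$ vanishes on $W$. Take a maximal set of the $x_l$ which is linearly independent on $W$, and extend it to a set $B$ of $n$ variables independent on $W$. Put $M_0=\prod_{b\in B}b^{r-1}$.

Suppose that some $x_k$ is not in $B$. On $W$ it is a linear combination of the $x_j\in B$. Choose $x_j$ with nonzero coefficient. By Lemma~\ref{sum}(1), the monomial $M=M_0x_k^2/x_j^2$ has $I_W(M)\neq 0$. In $M$ the exponent of $x_k$ is $2$, and that of each $y_l$ is $0$ or $r-1$. So for every $a$, one of the $a$-excesses of $M$ is $3-r$ or $2$, contrary to $(*)$. Hence $B=\{x_0,\ldots,x_{n-1}\}$, and $W$ is the graph of a map $y=\sum_jm_jx^{r^j}$.

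Suppose that $m_j$ and $m_k$ are both nonzero, with $j\neq k$. One of the numbers $6$, $10$, $15$ is prime to $p$, so there is an $e\in\{2,3,4\}$ with $\binom{e+2}2\neq 0$ in $\Ff_p$. For $M=M_0y_0^{e+2}/(x_j^2x_k^e)$ we have
$$I_W(M)=\gamma\binom{e+2}2m_j^2m_k^e\neq 0.$$
For any $a$, one of $j$ and $k$ differs from $a$, and the corresponding $a$-excess of $M$ is at most $-2$. This again contradicts $(*)$.

So $W=W(j,m)$ for some $j$ and $m$. If $m=0$ we are done. If $m\neq 0$, then $(*)$ applied to $M_0y_0^2/x_j^2$ shows that $j$ is a value of $\lambda$. \QED

The next two lemmas use a form of the BCH bound. Every function $\psi:\Ff_r^*\to\Ff_q$ can be written uniquely as
$$\psi(u)=\sum_{k=0}^{r-2}\psi_ku^k,\qquad\text{where}\quad\psi_k=-\sum_u\psi(u)u^{-k}.$$
Let $K\subseteq\{0,\ldots,r-2\}$ be an arithmetic progression with difference $p$ and $\tau-1$ terms. (It is empty if $\tau=1$.) Any $\tau-1$ columns of the matrix $(u^{-k})_{k\in K,\,u\in\Ff_r^*}$ are independent, since after scaling they form a Vandermonde matrix in the distinct elements $u^{-p}$. Among the functions with $\psi_k=0$ for all $k\in K$, therefore,
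\begin{itemize}
\item[(B1)] only the zero function has weight less than $\tau$, and
\item[(B2)] every $\tau$-subset of $\Ff_r^*$ occurs as a support.
\end{itemize}

\begin{Lemma}\label{large}
Suppose that $|\Ff_r^*\setminus\Lambda_a|\geq\tau$. If $m_0\neq 0$ and $N(m_0)\notin\Lambda_a$, then no pair $(W(a,m_0),v)$ is admissible.
\end{Lemma}

\Proof Put
$$c=\begin{cases}p,&\text{if } h\geq 2,\\ 1,&\text{if } h=1 \text{ and } n=2,\\ 2r,&\text{if } h=1\text{ and } n\geq 3.\end{cases}$$
Let $K$ be the set of $k\in\{0,\ldots,r-2\}$ with $c+k+1\equiv 0\pmod p$. In each of the three cases $|K|=\tau-1$. By (B2) there is a function $\psi$ which vanishes on $\Lambda_a$, is nonzero at $N(m_0)$, and has $\psi_k=0$ for $k\in K$.

For $0\leq k\leq r-2$, let $(\beta_0,\ldots,\beta_{n-1})$ be the base $r$ digits of $c+k\theta$. Let $M_k$ be the $a$-balanced monomial in which $y_l$ has exponent $\beta_l$. For $s\neq 0$ in $\Zz/n\Zz$, the $(a+s)$-excess of $y_0M_k$ at $l$ is $\beta_l-\beta_{l+s}$ if $l\neq 0$, and $\beta_0+1-\beta_s$ if $l=0$. The following table lists all possible digit sequences, each with an index $l$ at which this excess is negative.
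$$\begin{array}{l|l|c}
 &(\beta_0,\ldots,\beta_{n-1})&l\\ \hline
c<r,\ k+c<r&(k+c,\,k,\ldots,k)&-s\\
c<r,\ k+c\geq r&(k+c-r,\,k+1,\,k,\ldots,k)&1-s\\
c=2r,\ k\leq r-3&(k,\,k+2,\,k,\ldots,k)&1-s\\
c=2r,\ k=r-2&(r-2,\,0,\,r-1,\,r-2,\ldots,r-2)&1
\end{array}$$
Define
$$P=\sum_{k\notin K}\frac{\psi_k}{c+k+1}\,y_0M_k.$$
By Lemma~\ref{negative}, $I_U(\partial_uP)=0$ whenever $U$ is $X$, $Y$ or some $W(a',m)$ with $a'\neq a$.

Now let $U=W(a,m)$ with $m\neq 0$. By Lemma~\ref{sum}(2), $I_U(\partial_uP)$ depends only on the coset $U+u$, so we may take $u=(0,\eta)$. Then $\partial_u=\sum_l\eta^{r^l}\partial/\partial y_l$. Only the derivative with respect to $y_0$ takes $y_0M_k$ to an $a$-balanced monomial, and it produces the factor $\beta_0+1\equiv c+k+1\pmod p$. By (\ref{balanced}),
$$I_U(\partial_uP)=-\eta\sum_k\psi_km^{c+k\theta}=-\eta\,m^c\,\psi(N(m)).$$
This is zero when $N(m)\in\Lambda_a$, so $P$ satisfies the hypothesis of Corollary~\ref{test}. It is nonzero when $m=m_0$ and $\eta\neq 0$, and the lemma follows. \QED

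\begin{Lemma}\label{small}
Suppose that $|\Ff_r^*\setminus\Lambda_a|<\tau$. Then $(W(a,m_0),v)$ is admissible for all $m_0\in\Ff_q$ and $v\notin W(a,m_0)$.
\end{Lemma}

\Proof Using $x^{r^a}$ as the first coordinate, we may assume that $a=0$. Let $\widetilde E$ be the $\Ff_q$-span of $E(\Ss_\lambda)$. It is closed under taking $p$th powers, and its $\Ff_p$-valued members are exactly those of $E(\Ss_\lambda)$. Put $\Sigma=N^{-1}(\Lambda_0)$.

The functions $\Ff_q\to\Ff_q$ with sum zero are spanned by the powers $t^j$, $0\leq j\leq q-2$. So for these $j$, the space $\widetilde E$ contains $x^j$, $y^j$, and $(y-mx)^j$ for $m\in\Sigma$. It suffices to show that it contains $(y-m_0x)^j$ as well. We may assume that $j>0$. Taking $p$th powers permutes the base $p$ digits of $j$ cyclically, so we may also assume that $j\not\equiv-1\pmod p$.

Let $J$ be the set of $i$ with $0<i<j$ and $\binom ji\not\equiv 0\pmod p$. Then
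$$(y-mx)^j=y^j+(-m)^jx^j+\sum_{i\in J}m^i\binom ji(-x)^iy^{j-i}.$$
So it is enough to show that the vectors $(m^i)_{i\in J}$, for $m\in\Sigma$, span $\Ff_q^J$. Equivalently, we must show that a polynomial $H(t)=\sum_{i\in J}h_it^i$ which vanishes on $\Sigma$ is zero.

Write $H(t)=\sum_{c=0}^{\theta-1}t^cH_c(t^\theta)$, with $\deg H_c\leq r-2$. For $u\in\Lambda_0$, the polynomial $\sum_cH_c(u)t^c$ vanishes at the $\theta$ elements of norm $u$, so it is zero. Hence each $H_c$ has weight less than $\tau$ as a function on $\Ff_r^*$.

By Lucas's theorem, no $i\in J$ is congruent to $-1$ modulo $p$. As $\theta\equiv 1\pmod p$, the coefficient of $u^k$ in $H_c$ vanishes whenever $c+k+1\equiv 0\pmod p$. The number of such $k$ in $\{0,\ldots,r-2\}$ is $r/p-1$ if $p\mid c$, and $r/p$ otherwise. This is at least $\tau-1$, except when $q=p^2$ and $c\in\{0,p\}$. In those two cases $\tau-1=1$, and one vanishing coefficient is supplied by $0\notin J$ and by $p+(p-2)\theta=q-2\notin J$ respectively. By (B1), every $H_c$ is zero. \QED

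\noindent{\bf Proof of Theorem~\ref{main}:}\quad
By Theorem~\ref{criterion}, we need only decide when $\Ss_\lambda$ is closed. If $d(\lambda)=0$, it is closed by Lemma~\ref{shape}. If $d(\lambda)\geq\tau$, then Lemma~\ref{large} applies to every $a$, and together with Lemma~\ref{shape} it shows that $\Ss_\lambda$ is closed.

If $0<d(\lambda)<\tau$, choose $a$ with $|\Lambda_a|$ maximal, and choose $m_0\neq 0$ with $N(m_0)\notin\Lambda_a$. Then $W(a,m_0)$ is not a component, but by Lemma~\ref{small} it occurs in an admissible pair. So $\Ss_\lambda$ is not closed. \QED

\section{The L\"uneburg Planes}

When $p=n=2$ we always have $d(\lambda)<r/2$, so Theorem~\ref{main} gives no new tame planes. For odd $h$ another family fills this gap.

Let $r=2^h$ with $h\geq 3$ odd, let $\sigma=2^{(h+1)/2}$, and let $V=\Ff_r^4$. In this section $x_1,x_2,y_1,y_2$ denote the coordinate functions of $V$. The {\it L\"uneburg spread} consists of the subspace $Y$ given by $x_1=x_2=0$, together with the graphs
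\begin{equation}\label{graph}
y_1=m_{11}x_1+m_{12}x_2,\qquad y_2=m_{21}x_1+m_{22}x_2
\end{equation}
for which
\begin{equation}\label{luneq}
m_{12}+m_{21}=0,\qquad m_{12}^\sigma+m_{22}+m_{11}^{\sigma+1}=0.
\end{equation}
The corresponding plane is non-Desarguesian, and the Suzuki group ${\rm Sz}(r)\leq{\rm GL}(4,r)$ permutes the components transitively \cite{lun}.

\begin{Theorem}\label{luneburg}
For odd $h\geq 5$, the L\"uneburg plane of order $2^{2h}$ is tame.
\end{Theorem}

\Proof We show that the spread is closed. Let $(W,v)$ be admissible. The subspace $W$ meets at most $r+1$ of the $r^2+1$ components nontrivially. After applying an element of ${\rm Sz}(r)$, we may assume that $W\cap Y=0$, so that $W$ is a graph (\ref{graph}).

Let $U$ be a $2$-subspace with coordinates $w_1,w_2$, taken to be $x_1,x_2$ if $U$ is a graph. For a quadratic form $Q$, let $[Q]_U$ be the coefficient of $w_1w_2$ in $Q|_U$. The only expression $r-1=\sum_{j=0}^{h-1}e_j2^j$ with $e_j\in\{0,1,2\}$ has all $e_j=1$. Hence for quadratic forms $Q_0,\ldots,Q_{h-1}$,
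\begin{equation}\label{product}
I_U\Big(\prod_{j=0}^{h-1}Q_j^{2^j}\Big)=\prod_{j=0}^{h-1}[Q_j]_U^{2^j}.
\end{equation}
Put
$$R=x_1x_2,\quad R_{11}=x_2y_1,\quad R_{12}=x_1y_1,\quad R_{21}=x_2y_2,\quad R_{22}=x_1y_2.$$
On the graph (\ref{graph}) we have $[R]_U=1$ and $[R_{ij}]_U=m_{ij}$. All five forms vanish on $Y$. Let $G$ be either of the forms
$$(R_{12}+R_{21})^2R^{r-4},\qquad (R\,R_{12}^\sigma+R_{22}R^\sigma+R_{11}^{1+\sigma})^2R^{r-4-2\sigma}.$$
Since $h\geq 5$, we have $2\sigma=2^j$ with $2\leq j\leq h-1$. So $G$ is a sum of products $\prod_{j=1}^{h-1}Q_j^{2^j}$. By (\ref{product}), every quadratic form $Q$ satisfies
$$I_U(QG)=[Q]_U\,\epsilon(U)^2.$$
Here $\epsilon(Y)=0$, and for a graph $U$, the value $\epsilon(U)$ is the left side of the corresponding equation in (\ref{luneq}).

Choose $\xi\in V^*$ vanishing on $W$ with $\xi(v)=1$, and let $P=\xi RG$. This form has degree $2(r-1)+1$. As $G$ is a square, $\partial_uP=\partial_u(\xi R)\,G$. So $I_U(\partial_uP)=0$ for every component $U$ and every $u$. By Corollary~\ref{test},
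$$0=I_W(\partial_vP)=I_W(RG)=\epsilon(W)^2.$$
Thus $W$ satisfies both equations (\ref{luneq}) and is a component. Theorem~\ref{criterion} completes the proof. \QED

\begin{Corollary}
Let $q\neq 256$ be a prime power such that $\Ff_q$ has a proper subfield with at least $11$ elements. Then there is a non-Desarguesian tame plane of order $q$.
\end{Corollary}

\Proof Write $q=r^n$ with $r=p^h\geq 11$ and $n\geq 2$. If $p$ is odd, let $\lambda$ take two values equally often. If $p=2$ and $n\geq 3$, let $\lambda$ take three values as evenly as possible, so that $d(\lambda)\geq(2r-4)/3\geq r/2$. In both cases Theorem~\ref{main} applies.

Let $p=n=2$. If $h$ is odd, use Theorem~\ref{luneburg}. If $h$ is even, then $h\geq 6$, and $q=16^{h/2}$ has already been treated. \QED

The prime powers which are not prime and are not covered by the corollary are $16$, $64$, $81$, $256$, $512$, and the powers of $2$, $3$, $5$ and $7$ with prime exponent. We make no existence claim for these orders.

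\begin{thebibliography}{99}

\bibitem{ad} S. Adriaensen and L. Denaux, Small weight codewords of projective geometric codes, {\it J. Combin. Theory Ser. A} {\bf 180} (2021), 105395.

\bibitem{andre} J. Andr\'e, \"Uber nicht-Desarguessche Ebenen mit transitiver Translationsgruppe, {\it Math. Z.} {\bf 60} (1954), 156--186.

\bibitem{ak90} E. F. Assmus, Jr. and J. D. Key, Affine and projective planes, {\it Discrete Math.} {\bf 83} (1990), 161--187.

\bibitem{ak92} E. F. Assmus, Jr. and J. D. Key, {\it Designs and Their Codes}, Cambridge Tracts in Mathematics 103, Cambridge University Press, 1992.

\bibitem{bsin} M. Bardoe and P. Sin, The permutation modules for ${\rm GL}(n+1,\Ff_q)$ acting on ${\mathbb P}^n(\Ff_q)$ and $\Ff_q^{n+1}$, {\it J. London Math. Soc.} {\bf 61} (2000), 58--80.

\bibitem{csx} D. B. Chandler, P. Sin and Q. Xiang, The invariant factors of the incidence matrices of points and subspaces in ${\rm PG}(n,q)$ and ${\rm AG}(n,q)$, {\it Trans. Amer. Math. Soc.} {\bf 358} (2006), 4935--4957.

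\bibitem{dgm} P. Delsarte, J.-M. Goethals and F. J. MacWilliams, On generalized Reed--Muller codes and their relatives, {\it Information and Control} {\bf 16} (1970), 403--442.

\bibitem{grk} D. Ghinelli, M. J. de Resmini and J. D. Key, Minimum words of codes from affine planes, {\it J. Geom.} {\bf 91} (2008), 43--51.

\bibitem{kmm} J. D. Key, T. P. McDonough and V. C. Mavron, Codes from Hall planes of even order, {\it J. Geom.} {\bf 105} (2014), 33--41.

\bibitem{leducq} E. Leducq, Second weight codewords of generalized Reed--Muller codes, {\it Cryptogr. Commun.} {\bf 5} (2013), 241--276; arXiv:1203.5244.

\bibitem{lun} H. L\"uneburg, {\it Translation Planes}, Springer, 1980.

\bibitem{rolland} R. Rolland, The second weight of generalized Reed--Muller codes in most cases, {\it Cryptogr. Commun.} {\bf 2} (2010), 19--40; arXiv:0902.0058.

\end{thebibliography}

\end{document}
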